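\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
\def\D{\mathbb{D}}
\def\M{\mathbb{M}}
\def\Zm{\mathcal{Z}}
\def\V{\mathcal{V}}
\def\Pm{\mathcal{P}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}
\def\ov{\overline}
\def\ul{\underline}
\def\wt{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
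\DeclareMathOperator{\Gal}{Gal}
\def\Fil{\mathrm{Fil}}
\def\Frob{\mathrm{Frob}}
\def\diag{\mathrm{diag}}

\begin{document}
\title[Lifting Frobenius on simple Shimura varieties]{Lifting Frobenius and the cohomology of some simple Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's description of the Galois action, at ramified places, on the $\ell$-adic cohomology of quaternionic and related unitary Shimura varieties. The Langlands--Kottwitz method, on which the earlier proofs rest, is replaced by a bijection. At a prime of degree one, the fixed points of Frobenius lift to fixed points of a Hecke correspondence in characteristic zero, and in dimension $d$ they account for exactly $2^{-d}$ of its Lefschetz number. The theorem then follows from Chebotarev's theorem and local-global compatibility for $GL_2$.
\end{abstract}

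\maketitle
\tableofcontents

\section{Introduction}
The aim of this paper is to give a simpler proof of the main theorem of Shen's paper \cite{Sh}. That theorem describes the action of a local Weil group on the $\ell$-adic cohomology of quaternionic Shimura varieties, and of some related unitary ones, with no restriction on the level.

Langlands and Kottwitz predicted that, in the absence of endoscopy, the Weil group at a place above $p$ acts on the $\pi_f$-part of the cohomology of a compact Shimura variety through the Langlands parameter of $\pi_p$. The varieties considered here come from a quaternion division algebra $D$ over a totally real field $F$, split at exactly $d\geq 1$ real places. They have dimension $d$ and form two families. The first belongs to the group $D^\times$. The second consists of Kottwitz's simple Shimura varieties in rank two. It belongs to a unitary similitude group $G'$, built from a CM extension $K|F$ for which $D\otimes_FK$ is a division algebra.

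At primes of good reduction the prediction was proved by Langlands \cite{La1} and Reimann \cite{Re} for $D^\times$, and by Kottwitz \cite{Ko1,Ko2} for $G'$. Their method classifies isogeny classes over finite fields by Honda--Tate theory, counts the points in each class by twisted orbital integrals, and compares the result with the trace formula through the fundamental lemma for base change. Shen runs this method at $p$ itself. For this he also needs Scholze's test functions, the character identities of Scholze and Shin \cite{SS}, and the vanishing theorem for twisted orbital integrals of \cite{Sh1}. Chi and Haines \cite{CH} have since extended this approach to simple unitary Shimura varieties of any rank.

The shortest earlier argument known to us takes another route. One quotes the theorem at good primes, uses Chebotarev's theorem to express the cohomology through two-dimensional Galois representations, and applies local-global compatibility to these. Blasius \cite{Bl} did this for $D^\times$ with constant coefficients, and determined the monodromy operator as well. For unitary groups, when $K$ contains an imaginary quadratic field, the same reduction appears in \cite[appendix A]{Fa} and \cite[section 5]{CH}. This route still needs the whole Langlands--Kottwitz method, inside the quoted theorem.

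We keep this reduction and remove the need for the quoted theorem. Chebotarev's theorem only requires the primes $\q$ of degree one. At such a prime, what has to be proved is the identity
\[2^d\tr(\Frob_\q\times f\,|\,H_\xi)=\tr(T_\q f\,|\,H_\xi),\]
where $H_\xi$ is the alternating sum of the cohomology groups, $T_\q$ is the standard Hecke operator at $\q$, and $f$ is a Hecke operator away from $\q$. Both sides are Lefschetz numbers, the first in characteristic $q$ and the second in characteristic zero. On a moduli space, both count abelian varieties with an endomorphism $\alpha$. In characteristic zero, an $\alpha$ with given characteristic polynomial can act on the Lie algebra in $2^d$ ways, which we call types. The identity comes from two observations.
\begin{itemize}
\item For a suitable type, every fixed point in characteristic $q$ has exactly one lift of that type. The Hodge filtration of the lift is forced to be the image of $\alpha-t$, where $t$ is the prescribed eigenvalue.
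\item All types contribute equally, because conjugation by $D^\times$ permutes them.
\end{itemize}
The first is a form of Deuring's lifting theorem \cite{Deu}. The use of that theorem to compare points over finite fields with Hecke operators goes back to Ihara \cite{Ih} for modular curves; see \cite{Ic} for a related announcement in higher dimension. The second is an elementary form of the absence of endoscopy, cf. \cite{LL,Ko2}. Our contribution is that at primes of degree one these two observations suffice, for ordinary and non-ordinary points alike. We use no Honda--Tate theory, Kottwitz triples, twisted orbital integrals, fundamental lemma or stabilization, and no integral model at $p$.

Here is the result. Let $G=D^\times$ or $G'$, let $\xi$ be an algebraic $\ov\Q_\ell$-representation of $G$ defining local systems $\mathcal L_\xi$, and put
\[H_\xi=\sum_i(-1)^iH^i_\xi,\qquad H^i_\xi=\varinjlim_UH^i(Sh_{G,U}\times\ov\Q,\mathcal L_\xi).\]
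Let $E$ be the completion of the reflex field at a place above $p\neq\ell$. The remaining notation is recalled in section 2.

\begin{theorem}\label{main}
If $G=G'$, assume that all places of $F$ above $p$ split in $K$. Then
\[H_\xi=\sum_{\pi_f}a(\pi_f)\,\pi_f\otimes(r_\mu\circ\varphi_{\pi_p}|_{W_E})|-|^{-d/2}\]
in the Grothendieck group of representations of $G(\A_f)\times W_E$.
\end{theorem}

This contains the theorem of \cite{Sh}, where $G(\Q_p)$ is replaced by $G(\Z_p)$, the prime $p$ is unramified in $F$, and $\mu$ is restricted at the places above $p$ where $D$ ramifies. For $G'$ every algebraic $\xi$ is allowed, including those with weights of mixed parity.

\begin{corollary}
Take $\xi$ trivial. For every sufficiently small level $U$, the semisimple local zeta function of $Sh_{G,U}$ over $E$ is $\prod_{\pi_f}L^{ss}(s-d/2,\pi_p,r_\mu)^{a(\pi_f)\dim\pi_f^U}$.
\end{corollary}

The geometric part of the proof uses moduli of abelian varieties at good primes, Grothendieck--Messing theory, and the Lefschetz formula for transversal fixed points. The automorphic part quotes the Jacquet--Langlands correspondence, quadratic base change for $GL_2$, and the two-dimensional Galois representations of Carayol, Taylor and Harris--Taylor with their local-global compatibility (theorem \ref{gl2}). This last input is deep, and we do not reprove it. It is common to all the proofs at ramified places mentioned above; in \cite{Sh} the work of Harris and Taylor enters through \cite{SS}.

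Section 2 introduces the varieties and fixes normalizations. In section 3 we write the two Lefschetz numbers as sums over abelian varieties with an endomorphism, and in section 4 we compare them. Section 5 deduces the theorem and its corollary.

\section{Quaternionic and unitary Shimura varieties}
The constructions in this section are those of \cite[section 6]{De} and \cite[section 1]{Re}. Let $\Zm$ be the set of the $d$ real places at which $D$ splits. Let $K|F$ be a CM extension with conjugation $c$, and let $\V_K$ be a set of complex embeddings of $K$, consisting of one above each real place outside $\Zm$. Put $B=D\otimes_FK$. We view multiplicative groups of algebras as groups over $\Q$, and define
\[\wt G=(D^\times\times K^\times)/F^\times\subset B^\times,\qquad \nu(\delta z)=\Nm(\delta)zz^c\in F^\times,\qquad G'=\nu^{-1}(\G_m).\]
By Hilbert's theorem 90, $D^\times\times K^\times\to\wt G$ is surjective on rational and on adelic points. Whenever $G'$ is considered, $B$ is a division algebra. This is part of the definition of the varieties of \cite{Ko2}, of which the unitary varieties of \cite{Sh} are taken to be special cases. The group $\wt G$ (called $G$ in \cite[section 2]{Sh}) is auxiliary, and for it $B$ is arbitrary.

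Let $h_D(z)$ be $z\in\C\subset D_v$ at $v\in\Zm$, and $1$ at the other real places. Let $h_K(z)\in(K\otimes\R)^\times$ be $z$ at the embeddings in $\V_K$, and $1$ above $\Zm$. Then $h_D$ defines a Shimura datum for $D^\times$, and $h_Dh_K$ defines one for $\wt G$ and for $G'$. The reflex fields $E(D)\subset E(K)$ are the fixed fields of the stabilizers of $\Zm$ and of $\V_K$. The conjugacy class for $D^\times$ and $\wt G$ is $X=(\C-\R)^\Zm$. Let $X^+$ be the component of the base point. For each of the three groups $G$ we get projective varieties with
\[Sh_{G,U}(\C)=G(\Q)_+\backslash X^+\times G(\A_f)/U,\]
where $G(\Q)_+$ is the subgroup on which $\nu$ is totally positive.

The data for $\wt G$ and $G'$ come from a positive involution on $B$ and a compatible alternating form $\psi$ on a free $B$-module $V$ of rank one. After identifying $\End_B(V)$ with $B$, the group $\wt G$ is the group of similitudes of $\psi$, with multiplier $\nu$. For $\tau:K\to\C$ the signature is $(s_\tau,s_{\tau c})$, where
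\[s_\tau=1\ \text{ if }\tau|_F\in\Zm,\qquad s_\tau=2\ \text{ if }\tau\in\V_K,\qquad s_\tau=0\ \text{ if }\tau c\in\V_K.\]
We fix a set $\Zm_K$ of $d$ embeddings of $K$, one above each place in $\Zm$.

Frobenius elements are geometric and correspond to uniformizers. A prime $\q|q$ of a number field has \emph{degree one} if the completion at $\q$ is $\Q_q$. We write $\mu$ for the inverse of the Hodge cocharacter $z\mapsto h_\C(z,1)$, so that our $r_\mu$ is the $r_{-\mu}$ of \cite{CH}. Canonical models are normalized to agree with the moduli spaces of abelian varieties. For a torus this means that, at an unramified prime of degree one, $\Frob_\q$ acts on cohomology as $\mu(q)$ does. If $\q$ is a prime of degree one of $E(K)$ and $U_q\subset G(\Q_q)$ is hyperspecial, then $\mu$ has a conjugate defined over $\Z_q$. We let $T_\q$ be the characteristic function of $U_q\mu(q)U_q$. Level subgroups are given volume $1$. Finally, $\varphi_{\pi_p}$ denotes the semisimple Langlands parameter, a homomorphism on the Weil group. The representation $r_\mu\circ\varphi_{\pi_p}$ is written out in section 5.

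Fix $\ov\Q_\ell\simeq\C$. We may take $\xi$ irreducible. For $\mathcal L_\xi$ to exist, $\xi$ must be trivial on the group $Z_U$ of rational central elements of $U$, for some $U$. This is no condition for $G'$. For $D^\times$ it says that the center acts by a power of $N_{F|\Q}$. We call $U$ \emph{small} if $\xi$ is trivial on $Z_U$ and $U$ lies in a principal congruence subgroup of level at least $3$. Then $U$ is neat and $Z_U$ is torsion free.

By Matsushima's formula,
\[H^i_\xi=\bigoplus_{\pi_f}\pi_f\otimes\sigma^i(\pi_f)\]
with finite-dimensional Galois representations $\sigma^i(\pi_f)$. We say that $\pi_f$ \emph{occurs} if one of them is nonzero. It is then the finite part of an automorphic representation $\pi$ whose infinitesimal character is that of $\xi^\vee$. Put $\sigma(\pi_f)=\sum_i(-1)^i\sigma^i(\pi_f)$. The number $a(\pi_f)$ of \cite[p.~657]{Ko2} satisfies
\begin{equation}\label{a}
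\dim\sigma(\pi_f)=2^da(\pi_f).
\end{equation}
This is Matsushima's formula in the form of \cite[lemma 4.2]{Ko2}. The constant there, the size of a discrete series packet times the number of components of $G(\R)$ modulo its center, is $2^d$ for our groups. We use nothing else about $a(\pi_f)$, so the reader may take \eqref{a} as its definition.

\section{Integral models and fixed points of correspondences}
In this section $G$ is $G'$ or $\wt G$, and accordingly $F_0$ is $\Q$ or $F$. Fix a small $U$, a $U$-bi-invariant $f\in C_c^\infty(G(\A_f))$, and a prime $\q|q$ of $E(K)$ of degree one. Discarding finitely many $\q$, we assume that $q\geq5$, that $q\neq\ell$, and that $K$ and $D$ are unramified at $q$. We also assume that $U=U_qU^q$ and $f=1_{U_q}f^q$, where $U_q$ is the stabilizer of a self-dual lattice in $V\otimes\Q_q$, stable under a maximal $\Z_{(q)}$-order $O_B$ which is preserved by the involution.

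Let $k=\ov\F_q$ and $O=W(k)$. Identify $\C$ with an algebraic closure of $O[1/q]$ so that the valuation $\ord$, with $\ord q=1$, induces $\q$. The letter $R$ denotes the ring of integers of a finite extension of $O[1/q]$, and $\m$ its maximal ideal. Since $O_B\otimes O=\prod_\tau M_2(O)$, every module $N$ over this ring has the form $\bigoplus_\tau N_\tau^{\oplus2}$.

Over $\Z_q$-schemes we consider quadruples $\ul A=(A,\iota,\Lambda,\ov\eta)$, in which
\begin{itemize}
\item $A$ is an abelian scheme up to prime-to-$q$ isogeny;
\item $\iota$ is an action of $O_B$ satisfying the determinant condition, which over $O$ says that $(\Lie A)_\tau$ has rank $s_\tau$;
\item $\Lambda$ is an orbit of prime-to-$q$ polarizations, compatible with the involution, under the totally positive units of $O_{F_0}\otimes\Z_{(q)}$;
\item $\ov\eta$ is a $U^q$-orbit of $B$-linear isomorphisms $\eta:V\otimes\A_f^q\to H_1(A,\A_f^q)$ which respect the pairings up to $(F_0\otimes\A_f^q)^\times$.
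\end{itemize}
The following facts are standard.

\begin{proposition}\label{model}
For almost all $\q$, the variety $Sh_{G,U}$ has a smooth projective model over $\Z_q$ whose points in $k$, $R$ and $\C$ are the isomorphism classes of quadruples. Each quadruple has automorphism group $Z_U$. The prime-to-$q$ Hecke correspondences extend to finite \'etale correspondences, and $\mathcal L_\xi$ extends to a lisse sheaf.
\end{proposition}
\begin{proof}
Let $\beta$ be an automorphism of a quadruple. It multiplies a polarization by a unit $u$ of $F$. Then $\beta^2/u$ is an automorphism of a polarized abelian variety, so it has finite order. Hence $\beta$ is semisimple, and the ratio of its two eigenvalues over $K$ is a root of unity. By neatness $\beta$ is central, that is, $\beta\in Z_U$.

For $G'$ the model is constructed in \cite[sections 5--8]{Ko1}; the Hasse principle holds because the rank is even. The model for $\wt G$ is a quotient, as in \cite[proposition 2.14]{Re}. Replace $\Lambda$ by an orbit under $\Z_{(q),>0}^\times$. This gives a disjoint union of schemes of the first kind, indexed by the class of the multiplier of $\eta$. The totally positive units of $O_F\otimes\Z_{(q)}$ act by rescaling the polarization, with finitely many orbits on these pieces. The stabilizer of a piece contains $\Z_{(q),>0}^\times\nu(Z_U)$ with finite index. This subgroup acts trivially, and the quotient by it acts freely by the first paragraph. So the quotient scheme is smooth and has the required points. Finally, the moduli schemes spread out over an open subset of $\mathrm{Spec}\,O_{E(K)}$ and have projective generic fiber, so they are projective at almost all $\q$.
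\end{proof}

Write $\D$ for the first de Rham homology of $A$, and $\Fil\subset\D$ for the Hodge filtration, so that $\D/\Fil=\Lie A$. Each $\D_\tau$ has rank two. A polarization puts the parts at $\tau$ and $\tau c$ in perfect duality, and $\Fil$ is its own annihilator. Thus an $O_B$-stable Lagrangian of signature $(s_\tau)$ in $\D$ is the same thing as a collection of $d$ lines $\Fil_\tau\subset\D_\tau$, $\tau\in\Zm_K$.

A $B$-linear endomorphism $\alpha$ of $A$ has a reduced characteristic polynomial $P_\alpha$, monic of degree two over $K$. It is unchanged by specialization, and can be computed in any homology theory. In particular $\tau P_\alpha$ is the characteristic polynomial of $\alpha$ on $\D_\tau$. Over $k$, it is also the characteristic polynomial on $\M_\tau$, where $\M$ is the covariant Dieudonn\'e module, normalized by $\M/q\M=\D$.

Consider the monic quadratic polynomials $P$ over $K$ with $q$-integral coefficients and
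\begin{equation}\label{val}
\ord\tau P(0)=s_\tau\quad\text{for all }\tau.
\end{equation}
The group $Z_U$ acts on them by scaling the roots. The action is free, as $Z_U$ is torsion free. Let $\Pm$ be a set of representatives.

\begin{definition}
Let $P\in\Pm$. A \emph{$P$-pair} is a quadruple $\ul A$ together with $\alpha\in\End_{O_B}(A)\otimes\Z_{(q)}$ such that $\alpha^*\Lambda=q\Lambda$ and $P_\alpha=P$. Its \emph{weight} is
\[f^q(y)\tr\xi(y_\ell),\qquad\text{where } y=\eta^{-1}\alpha^{-1}\eta\in G(\A_f^q).\]
A \emph{type} of $P$ is a family $t=(t_\tau)_{\tau\in\Zm_K}$ in which $t_\tau$ is a root of $\tau P$. It is \emph{positive} if $\ord t_\tau>0$ for all $\tau$. A $P$-pair over $\C$ or $R$ has type $t$ if $\alpha$ acts on the line $(\Lie A)_\tau$ by $t_\tau$ for all $\tau\in\Zm_K$.
\end{definition}

For $\tau\in\Zm_K$ the constant term of $\tau P$ has valuation one. So the two roots are distinct, and at least one is not a unit. Hence $P$ has exactly $2^d$ types, and at least one of them is positive. The roots lie in $O[\sqrt q]$, because $O[1/q]$ has only one quadratic extension.

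Let $N(P)$ be the total weight of the isomorphism classes of $P$-pairs over $k$ with $\Lie\alpha=0$. Let $N(P,t)$ be the total weight of those over $\C$ of type $t$.

\begin{proposition}\label{lef}
Only finitely many of these pairs have nonzero weight, and
\[\tr(\Frob_\q\times f\,|\,H_\xi)=\sum_{P\in\Pm}N(P),\qquad \tr(T_\q f^q\,|\,H_\xi)=\sum_{P\in\Pm}\sum_tN(P,t).\]
\end{proposition}
\begin{proof}
We may assume that $f^q$ is the characteristic function of a double coset. We use the Lefschetz formula in the following form \cite[expos\'e III]{SGA5}. On a smooth projective variety with lisse coefficients, the trace of a correspondence which meets the diagonal transversally is the sum of its traces on the stalks at the fixed points.

By smooth and proper base change, the first trace can be computed on the special fiber. There transversality holds because the differential of Frobenius is zero. A fixed point consists of a quadruple $\ul A$ over $k$ and an isomorphism $u:(A,\iota,\Lambda)^{(q)}\to(A,\iota,\Lambda)$, taken modulo $Z_U$, such that $u\eta^{(q)}y=\eta$ for some $y$ in the double coset. The local term is $\tr\xi(y_\ell)$. Let $\alpha$ be the composite of the relative Frobenius $A\to A^{(q)}$ and $u$. Then
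\[y=\eta^{-1}\alpha^{-1}\eta,\qquad \alpha^*\Lambda=q\Lambda,\qquad\Lie\alpha=0.\]
Conversely, an endomorphism with the last two properties factors through the relative Frobenius. The other factor $u$ satisfies $u^*\Lambda=\Lambda^{(q)}$, so it has degree prime to $q$. For such an $\alpha$ the surjection $\M/\alpha\M\to\Lie A$ is bijective, both sides having length $\dim A$. So $P_\alpha$ satisfies \eqref{val}, and exactly one multiple of $\alpha$ by an element of $Z_U$ has its polynomial in $\Pm$. Since automorphisms of $\ul A$ commute with $\alpha$, this proves the first formula.

We compute the second trace over $\C$. A fixed point consists of a point $[x,g]$ and an element $\gamma\in G(\Q)_+$, taken modulo $Z_U$, such that $\gamma x=x$ and $g^{-1}\gamma^{-1}g$ lies in the support of $T_\q f^q$. The local term is $\tr\xi(\gamma^{-1})$. The quadruple at $[x,g]$ has $H_1(A,\Q)=V$ and $\eta=g^q$, and $\gamma$ defines a quasi-isogeny $\alpha$ of $A$. By the Cartan decomposition, the condition $g_q^{-1}\gamma g_q\in U_q\mu(q)^{-1}U_q$ says that $\alpha$ is $q$-integral, that $\alpha^*\Lambda=q\Lambda$, and that $P_\alpha$ satisfies \eqref{val}. Indeed, the first two conditions force all elementary divisors to be $1$ or $q$, and the third fixes their multiplicities. Since $\tau P_\alpha$ has distinct roots for $\tau\in\Zm_K$, the element $\gamma$ acts on each factor of $X^+$ by a nontrivial rotation. So the fixed points are transversal, and the second formula follows.
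\end{proof}

\section{Traces of Frobenius at primes of degree one}
We keep the notation of section 3, and compare the two sums one polynomial at a time.

\begin{proposition}\label{lift}
Let $t$ be a positive type of $P$. Reduction is a bijection from the isomorphism classes of $P$-pairs of type $t$ over $\C$ to those of $P$-pairs over $k$ with $\Lie\alpha=0$. It preserves weights, so $N(P)=N(P,t)$.
\end{proposition}
\begin{proof}
A pair over $\C$ comes from a pair over some $R$, by properness of the model and the N\'eron property. Its reduction has the same polynomial and the same weight. Suppose that it has type $t$. We check that $\Lie\alpha$ vanishes modulo $\m$, using that $\alpha$ multiplies the pairing by $q$ times a unit. For $\tau\in\Zm_K$, it acts on $(\Lie A)_\tau$ by $t_\tau\in\m$, and on $\Fil_\tau$ by $\tau P(0)/t_\tau$. So it acts on the line $(\Lie A)_{\tau c}$, which is dual to $\Fil_\tau$, by $t_\tau$ times a unit. If $s_\tau=2$, then $\alpha$ is invertible on $\D_{\tau c}$ by \eqref{val}, and therefore divisible by $q$ on $\D_\tau$. So the map is well defined.

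Now fix a $P$-pair over $k$ with $\Lie\alpha=0$, and let $\tau\in\Zm_K$. The determinant of $\alpha$ on $\M_\tau$ has valuation one. Hence $\alpha$ has rank one on $\M_\tau/q\M_\tau$, and its image there is the Hodge line. We claim that any lift of type $t$ over a ring $R$ satisfies
\begin{equation}\label{fil}
\Fil_\tau=(\alpha-t_\tau)\D_\tau\qquad(\tau\in\Zm_K).
\end{equation}
Indeed, the right side lies in the line $\Fil_\tau$ by the definition of the type, and it is nonzero modulo $\m$.

We apply the theorem of Grothendieck and Messing \cite[chapter V]{Me}. It says that lifting an abelian scheme along a nilpotent divided power thickening, in which $q$ is nilpotent, is equivalent to lifting the Hodge filtration inside its crystal. A homomorphism lifts if and only if it respects the lifted filtrations.

Suppose that two lifts of type $t$ over $R$ have been identified modulo $\m^n$. The crystal identifies their modules $\D$ modulo $\m^{n+1}$, compatibly with $O_B$, the pairing and $\alpha$. By \eqref{fil} the two filtrations agree, so the identification extends modulo $\m^{n+1}$. In the limit the two lifts are isomorphic. This proves injectivity.

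For surjectivity take $R=O[\sqrt q]$. As $2<q-1$, the ideal $\m$ has topologically nilpotent divided powers. Put $\D=\M\otimes_OR$ and define $\Fil_\tau$ by \eqref{fil}. The operator $\alpha-t_\tau$ has determinant zero and reduces to $\alpha$. So its image is a direct summand of rank one which lifts the Hodge line. These lines are stable under $\alpha$. So is the Lagrangian that they determine, since $\alpha$ is a similitude and $R$ is torsion free. We obtain a formal lift of $A$, $\iota$, $\Lambda$ and $\alpha$, which is algebraic because it is polarized. The level structure lifts uniquely, and the type is $t$ by construction.
\end{proof}

\begin{proposition}\label{types}
The number $N(P,t)$ does not depend on the type $t$.
\end{proposition}
\begin{proof}
Let $\Gamma_t$ be the set of $\gamma\in G(\Q)_+$ with polynomial $P$ which fix a point of $X^+$, necessarily unique, and have type $t$ there. Write such an element as $\gamma=\delta z$ with $\delta\in D^\times$ and $z\in K^\times$. Then $\delta$ is not central and has a fixed point in $X^+$, so $L=F(\delta)$ is a CM quadratic extension of $F$. The centralizer of $\gamma$ in $\wt G$ is the torus $I=L^\times K^\times$. By the description of complex points in the proof of proposition \ref{lef}, $N(P,t)$ is the sum, over the $G(\Q)_+$-conjugacy classes in $\Gamma_t$, of the numbers
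\[n(\gamma)=\tr\xi(\gamma^{-1})\sum_{g\in(I\cap G)(\Q)\backslash G(\A_f)/U}(T_\q f^q)(g^{-1}\gamma^{-1}g).\]

Let $t'$ be another type. Let $\epsilon\in\A_F^\times$ be $-1$ at the places of $\Zm$ where $t$ and $t'$ differ, and $1$ at all other places. We claim that there are $\beta\in D^\times$, depending only on $\epsilon$ and the isomorphism class of $L$, and $u\in I(\A_f)$, such that
\[\Nm(\beta)\text{ has the same signs as }\epsilon,\qquad \beta u\in G(\A_f).\]
For $G=\wt G$ take any $\beta$ with these signs, and $u=1$. For $G=G'$, the algebra $L\otimes_FK$ lies in the division algebra $B$, so $L\not\simeq K$. By class field theory the norm groups of $L$ and $K$ are then distinct subgroups of index two in the idele class group of $F$. So we can write
\[\epsilon=bn,\qquad b\in F^\times,\quad n\in N_{L|F}(\A_L^\times)N_{K|F}(\A_K^\times)=\nu(I(\A)).\]
As $n_\infty$ is totally positive, $b$ has the same signs as $\epsilon$. In particular it is positive outside $\Zm$, so $b=\Nm(\beta)$ for some $\beta$ by the Hasse--Schilling norm theorem. Choose $u$ with $\nu(u)=n_f$. Then $\nu(\beta u)=1$, which proves the claim.

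Let $x\in X^+$ be the fixed point of $\gamma$, and let $x'\in X$ be obtained by conjugating the coordinates of $x$ at which $\epsilon=-1$. Then $\gamma$ fixes $x'$. It has type $t'$ there, because conjugating a coordinate exchanges the two eigenlines. Also $\beta x'\in X^+$. So $\gamma\mapsto\beta\gamma\beta^{-1}$ is a bijection from the classes in $\Gamma_t$ with field isomorphic to $L$ to those in $\Gamma_{t'}$. On the torus $I$, conjugation by $\beta$ agrees with conjugation by $\beta u\in G(\A_f)$. Hence it preserves $\tr\xi(\gamma^{-1})$, and the substitution $g\mapsto\beta ug$ gives $n(\beta\gamma\beta^{-1})=n(\gamma)$. Summing over $L$ and $\gamma$ finishes the proof.
\end{proof}

\begin{proposition}\label{good}
Let $G$ be $G'$, $\wt G$ or $D^\times$, and suppose that $\pi_f$ occurs. For almost all primes $\q$ of degree one of $E(K)$,
\[2^d\tr(\Frob_\q\,|\,\sigma(\pi_f))=\dim\sigma(\pi_f)\cdot\tr(T_\q\,|\,\pi_q).\]
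\end{proposition}
\begin{proof}
Let $G$ be $G'$ or $\wt G$. Every $P\in\Pm$ has $2^d$ types, including a positive one. So propositions \ref{lef}, \ref{lift} and \ref{types} give
\[2^d\tr(\Frob_\q\times f\,|\,H_\xi)=\tr(T_\q f^q\,|\,H_\xi).\]
Choose a small $U$ with $\pi_f^U\neq0$. Choose $f$ acting as the identity on $\pi_f^U$, and as zero on the finitely many other irreducible Hecke modules in the cohomology of $Sh_{G,U}$. Dividing by $\dim\pi_f^U$ gives the result.

Let $G=D^\times$. Extend the central character of $\xi$ to an algebraic character $\xi_K$ of $K^\times$. Then $\xi\otimes\xi_K$ is a representation of $\wt G$. It defines local systems, because $O_F^\times$ has finite index in $O_K^\times$. The central character of $\pi_f$ agrees with $\xi_K$ on $F^\times$, and $K^\times/F^\times$ is discrete in $\A_{K,f}^\times/\A_{F,f}^\times$. So there is a smooth character $\chi$ of $\A_{K,f}^\times$ extending both. It spans a line in the $H^0$, with coefficients $\xi_K$, of the Shimura variety $Sh_K$ of $(K^\times,h_K)$. For almost all $\q$, the element $\Frob_\q$ acts on this line by $\chi(\mu_K(q))$, where $\mu_K$ is the cocharacter $\mu$ of $(K^\times,h_K)$.

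The morphism of towers $Sh_{D^\times}\times Sh_K\to Sh_{\wt G}$ is defined over $E(K)$. It is the quotient by $\A_{F,f}^\times$, which acts at each level through a finite group. The K\"unneth formula therefore identifies $\sigma^i(\pi_f\otimes\chi)$ with the tensor product of $\sigma^i(\pi_f)$ and the above line. On the other hand, the operator $T_\q$ for $\wt G$ is the product of $T_\q$ for $D^\times$ and the central element $\mu_K(q)$. So the identity for $\pi_f\otimes\chi$ is the identity for $\pi_f$ multiplied by $\chi(\mu_K(q))$.
\end{proof}

\begin{remark}
The degree of $\q$ enters through the fact that $\alpha$ has rank one on $\M_\tau/q\M_\tau$. Over a larger finite field the Frobenius endomorphism can be a scalar, and then it does not determine a filtration. If $B$ were a matrix algebra, fields $L\simeq K$ could appear in proposition \ref{types} for $G'$. They give the endoscopic terms, in whose presence a different formula for the cohomology is expected; see the introduction of \cite{SS}.
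\end{remark}

\section{Cohomology at $p$ and local zeta functions}
From now on $G=D^\times$ or $G'$. We first state the result on $GL_2$ that we use.

\begin{theorem}[Carayol, Taylor, Harris--Taylor]\label{gl2}
Let $F'$ be $F$ or $K$. Let $\Pi$ be an automorphic representation of $GL_2(\A_{F'})$ with the infinitesimal character of an algebraic representation. Assume one of the following:
\begin{enumerate}
\item $\Pi$ is one-dimensional;
\item $F'=F$ and $\Pi$ is cuspidal;
\item $F'=K$, $\Pi$ is cuspidal, $\Pi^\vee\simeq\Pi^c$, and $\Pi$ is square integrable at some finite place.
\end{enumerate}
Then there is a continuous $\rho_\Pi:\Gal(\ov\Q|F')\to GL_2(\ov\Q_\ell)$ whose restriction to the Weil group at each finite place $w\nmid\ell$ has the same character as $\varphi_{\Pi_w}^\vee|-|^{-1/2}$.
\end{theorem}

Case (1) is class field theory: if $\Pi=\theta\circ\det$, take $\theta^{-1}\oplus\theta^{-1}|-|^{-1}$. Case (2) is due to Carayol \cite{Ca} and Taylor \cite{Ta}; see also \cite[section 2]{Bl}. Case (3) is \cite[theorem VII.1.9]{HT} in rank two.

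Fix an embedding $\ov\Q\to\ov\Q_p$ which induces the given place of the reflex field. For $G=G'$ the places above $p$ split in $K$, so $K$ has a CM type $\Sigma$ stable under $\Gal(\ov\Q_p|\Q_p)$. For $G=D^\times$ the data $K$ and $\V_K$ are at our disposal. We take $K=FK_0$, with $K_0$ imaginary quadratic and split at $p$. We let $\Sigma$ consist of the embeddings which extend a fixed embedding of $K_0$, and we take $\V_K\subset\Sigma$. In both cases we take $\Zm_K\subset\Sigma$, and we let $M$ be the fixed field of the common stabilizer of $\Sigma$ and $\V_K$. Then
\[E(K)\subset M\subset E.\]
Let $\mathcal S$ be the set consisting of the chosen place of $M$ above $p$ and all primes of degree one of $M$ not dividing $\ell$. For $\q|q$ in $\mathcal S$, the type $\Sigma$ is stable under a decomposition group $\Gal(\ov\Q_q|\Q_q)$ at a place above $\q$.

Let us make $r_\mu$ explicit. If $\rho$ is a representation of $\Gal(\ov\Q|F')$, its induction to $\Q$ is a sum of spaces $\rho_\tau$, indexed by the embeddings $\tau$ of $F'$ and permuted by the Galois group. For a set $J$ of embeddings, the stabilizer of $J$ acts on the tensor induction $\rho^{\otimes J}=\bigotimes_{\tau\in J}\rho_\tau$. The same construction applies to a family $(\rho_w)_{w|q}$ of representations of local Weil groups, and it commutes with restriction to these groups. We have
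\begin{equation}\label{cycles}
\tr(g\,|\,\rho^{\otimes J})=\prod\tr(g^m\,|\,\rho_\tau),
\end{equation}
where the product is over the cycles of $g$ on $J$, with $m$ the length of the cycle and $\tau$ one of its elements.

Let $\q\in\mathcal S$. For $G=D^\times$ we have $\pi_q=\bigotimes_{v|q}\pi_v$, and by the definition of $r_\mu$,
\begin{equation}\label{rD}
r_\mu\circ\varphi_{\pi_q}|_{W_{M_\q}}=(\varphi_{\pi_v}^\vee)_v^{\otimes\Zm}.
\end{equation}
For $G=G'$ we have $G'(\Q_q)=\prod_wB_w^\times\times\Q_q^\times$, where $w$ runs over the places above $q$ induced by $\Sigma$, and the last coordinate is $\nu$. Let $\pi_w$ be the factor of $\pi_q$ at $w$. The Hodge cocharacter is a product of two cocharacters. The first is $\diag(z,1)$ at each $\tau\in\Zm_K$, and trivial in the other coordinates. The second is the central cocharacter of the CM type $\Phi=\V_K\cup\Zm_Kc$. The reflex norm $N_\Phi$ maps $M^\times$ to the center of $G'$. Writing $\omega$ for central characters, we get
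\begin{equation}\label{rU}
r_\mu\circ\varphi_{\pi_q}|_{W_{M_\q}}=(\varphi_{\pi_w}^\vee)_w^{\otimes\Zm_K}\otimes(\omega_{\pi_q}\circ N_\Phi)^{-1}.
\end{equation}

If $\q$ has degree one, and $G$ and $\pi_q$ are unramified at $q$, then
\begin{equation}\label{satake}
\tr(T_\q\,|\,\pi_q)=q^{d/2}\tr(\Frob_\q\,|\,r_\mu\circ\varphi_{\pi_q}).
\end{equation}
Indeed, the cycles of $\Frob_\q$ on $\Zm$, or on $\Zm_K$, correspond to places $w$ above $q$. The operator $T_\q$ is the product of the Hecke operators of $\diag(q^{-1},1)$ at these places and, for $G'$, of the central element $N_\Phi(q)^{-1}$, with $q\in M_\q^\times$. The operator at $w$ has eigenvalue $(Nw)^{1/2}\tr\varphi^\vee_{\pi_w}(\Frob_w)$. So \eqref{satake} follows from \eqref{cycles}.

\begin{proposition}\label{gal}
Suppose that $\pi_f$ occurs. There is a continuous $\ell$-adic representation $\rho(\pi_f)$ of $\Gal(\ov\Q|M)$ whose restriction to $W_{M_\q}$ has the same character as $(r_\mu\circ\varphi_{\pi_q})|-|^{-d/2}$ for every $\q\in\mathcal S$.
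\end{proposition}
\begin{proof}
Let $\pi$ be an automorphic representation as in section 2, with finite part $\pi_f$. Write $JL$ for the Jacquet--Langlands transfer \cite{JL}, extended by $JL(\theta\circ\Nm)=\theta\circ\det$. It preserves infinitesimal characters and semisimple parameters. For $G=D^\times$ we take $\rho(\pi_f)=\rho_{JL(\pi)}^{\otimes\Zm}$, and conclude by \eqref{cycles} and \eqref{rD}.

For $G=G'$ we pass to $GL_2$ through $\wt G$, in the manner of \cite{LL,BR}. We first show that $\pi$ is a quotient of the restriction of an automorphic representation $\wt\pi$ of $\wt G(\A)$. For this we may twist by a power of $|\nu|$ and assume that $\pi$ is trivial on $\R_{>0}$. The space $G'(\Q)\R_{>0}\backslash G'(\A)$ is a compact subspace of the compact space $\wt G(\Q)\R_{>0}\backslash\wt G(\A)$. Continuous functions on the first extend to the second, where they are uniform limits of automorphic forms. So some irreducible $\wt\pi$ contains a form whose restriction is not orthogonal to $\pi$. Restriction followed by projection is the required map.

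Write $\wt\pi=\pi_D\otimes\chi$. Here $\pi_D$ is an automorphic representation of $D^\times$, and $\chi$ is a Hecke character of $K$ extending its central character. Using quadratic base change \cite{La2}, put
\[\Pi=JL(\pi_D)_K\otimes(\chi^c)^{-1}.\]
The central character of $JL(\pi_D)_K$ is $\chi\chi^c$, so $\Pi^\vee\simeq\Pi^c$. At a place $v=ww^c$ split in $K$, the kernel of $\nu$ is $B_w^\times=D_v^\times$, embedded by
\[\delta\longmapsto\delta\cdot(1,\Nm(\delta)^{-1})\in D_v^\times\cdot(K_w^\times\times K_{w^c}^\times).\]
This group acts on $\wt\pi_v$ by the irreducible representation $\pi_{D,v}\otimes(\chi_{w^c}^{-1}\circ\Nm)$, which must therefore be $\pi_w$. So $\varphi_{\Pi_w}=\varphi_{\pi_w}$. The same computation for complexified Lie algebras, with $\tau,\tau c$ in place of $w,w^c$, identifies the infinitesimal character of $\Pi$ at $\tau$ with that of $\pi$ on the corresponding factor $GL_2$ of $(\ker\nu)_\C$. Hence $\Pi$ has the infinitesimal character of an algebraic representation, even when $\pi_D$ does not.

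If $\pi_D$ is one-dimensional, so is $\Pi$. Otherwise choose a finite place $w$ where $B$ ramifies. It is split over $F$, and $D$ ramifies below it. So $\Pi_w$ is square integrable, and the base change $\Pi$ is therefore cuspidal. In either case theorem \ref{gl2} applies. The Hecke character $(\omega_\pi\circ N_\Phi)^{-1}$ of $M$ is algebraic, so it defines an $\ell$-adic character. We take for $\rho(\pi_f)$ the twist of $\rho_\Pi^{\otimes\Zm_K}$ by this character, and conclude by \eqref{cycles} and \eqref{rU}.
\end{proof}

We can now prove theorem \ref{main}, which we restate for one $\pi_f$ at a time.

\begin{theorem}
Under the assumptions of theorem \ref{main}, for every irreducible admissible representation $\pi_f$ of $G(\A_f)$ we have
\[\sigma(\pi_f)|_{W_E}=a(\pi_f)\,(r_\mu\circ\varphi_{\pi_p}|_{W_E})|-|^{-d/2}\]
as virtual representations of $W_E$.
\end{theorem}
\begin{proof}
If $\pi_f$ does not occur, both sides vanish by \eqref{a}. Suppose that it occurs. By propositions \ref{good} and \ref{gal}, together with \eqref{a} and \eqref{satake}, the equality
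\[\tr(g\,|\,\sigma(\pi_f))=a(\pi_f)\tr(g\,|\,\rho(\pi_f))\]
holds for the Frobenius elements $g$ at almost all primes of degree one of $M$. These primes have density one, so by Chebotarev's theorem such $g$ are dense in $\Gal(\ov\Q|M)$. Both sides are continuous, so the equality holds for all $g$. In particular it holds on $W_E$, which is the Weil group of $M$ at the chosen place above $p$. Proposition \ref{gal} at this place shows that the two sides of the theorem have the same character. Hence they are equal as virtual representations.
\end{proof}

\begin{corollary}
Take $\xi$ trivial and $U$ small. The semisimple local zeta function of $Sh_{G,U}$ over $E$ is
\[\zeta^{ss}(Sh_{G,U},s)=\prod_{\pi_f}L^{ss}(s-d/2,\pi_p,r_\mu)^{a(\pi_f)\dim\pi_f^U}.\]
\end{corollary}
\begin{proof}
Take $U$-invariants in theorem \ref{main}. The semisimple local factor is multiplicative in exact sequences, and twisting by $|-|^{-d/2}$ replaces $s$ by $s-d/2$.
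\end{proof}

\end{document}
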